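\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}\newcommand{\AHD}{A\mathcal{HD}}
\newcommand{\ex}{\operatorname{ex}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}~~}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{#1}\par\medskip}

\begin{document}

\centerline{\large\bf A dichotomy for the $K$-theoretic and tracial invariant}
\centerline{\large\bf of $AH$ algebras with the ideal property}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
A $C^*$-algebra has the ideal property if projections generate each of its closed ideals. Gong, Jiang and Li found two non-isomorphic $A\T$ algebras with the ideal property which have the same invariant $Inv^0$, that is, the same ordered total $K$-theory and the same traces on corners. We determine exactly when this happens. Let $A$ be an $AH$ algebra with no dimension growth and with the ideal property. The number of isomorphism classes of such algebras with invariant $Inv^0(A)$ is either $1$ or $2^{\aleph_0}$, and an explicit condition on $K_1$ and traces decides which. In the second case, continuum many classes remain when the Cuntz semigroups $Cu(A\otimes E)$ are prescribed for all $AH$ algebras $E$. We deduce that $Inv^0$ is complete over a given primitive ideal space if and only if the compact open sets satisfy the descending chain condition. We also show that, for one fixed value of $Inv^0$, isomorphism is as complicated as isomorphism of all separable $C^*$-algebras.

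\sect{\S1. Introduction}

An $AH$ algebra is the limit of a sequence of finite direct sums of algebras $PM_l(C(X))P$, with $X$ a compact metric space and $P$ a projection. It has no dimension growth if the dimensions of the spaces $X$ can be kept bounded. It is an $A\T$ algebra, or an $AI$ algebra, if they can all be taken to be circles, or intervals. A $C^*$-algebra has the ideal property if projections generate each of its closed two-sided ideals. By [GJLP2] and [Jiang], $AH$ algebras with no dimension growth and with the ideal property belong to the class of $\AHD$ algebras (see 2.1). We work in this larger class, and we do not assume that the algebras are unital.

Elliott classified the $A\T$ algebras of real rank zero in [Ell1] and the simple ones in [Ell3]. For $AH$ algebras with no dimension growth, the real rank zero case was settled in [DG] by ordered total $K$-theory, and the simple case in [EGL] by $K$-theory and traces. These results, together with the classification of $AI$ algebras with the ideal property in [Stev] and [Ji-Jiang], suggested the invariant
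$$Inv^0(A)=\big(\underline K(A),\ \underline K(A)^+,\ \Sigma A,\ \{AffT(pAp)\}_{[p]\in\Sigma A}\big).$$
Gong, Jiang and Li [GJL1] showed that it is not complete. They constructed two non-isomorphic unital $\mathcal Z$-stable $A\T$ algebras with the ideal property and the same $Inv^0$. They also noted that neither $Cu(\,\cdot\,)$ nor $Cu(\,\cdot\otimes C(S^1))$ separates this pair. Cantier [Ca] showed that the unitary Cuntz semigroup does not separate it either. Adding the Hausdorffized algebraic $K_1$-groups of the corners gives an invariant $Inv$, which is complete by [GJL2].

It remains to say for which algebras the addition is needed, and how much is lost without it. It is not needed in the simple case, in the real rank zero case, or when $K_1$ is a torsion group [GJL1, 2.38]. The case of finitely many ideals is announced in the introduction of [GJL2]. Our purpose is to give a necessary and sufficient condition.

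For ideals of $A$, write $J_j\to J$ if for each projection $q\in A$ we have $q\in J_j\Leftrightarrow q\in J$ for all large $j$. Let $p\in A$ be a projection. Call a state $s$ of $(K_0(pAp),[p])$ \emph{ambiguous} if it is extremal and is induced by at least two tracial states of $pAp$. For any state $s$, let $J_s$ be the ideal of $A$ generated by the projections $q$ in matrix algebras over $pAp$ with $s(q)=0$.

\hd{Definition 1.1.} The algebra $A$ \emph{has a jump} if there are a projection $p\in A$, ambiguous states $s_1,s_2,\dots$ of $K_0(pAp)$ with $J_{s_j}\to J$, and elements $x_1,\dots,x_r\in K_1(pAp)$ which are $\Z$-linearly independent in $K_1(A/J)$ but $\Z$-linearly dependent in every $K_1(A/J_{s_j})$.

\hd{Theorem 1.2.} \emph{Let $A$ be an $\AHD$ algebra with the ideal property.}

(i) \emph{If $A$ has no jump, then every $\AHD$ algebra $B$ with the ideal property and with $Inv^0(B)\cong Inv^0(A)$ is isomorphic to $A$.}

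(ii) \emph{If $A$ has a jump, then there are $2^{\aleph_0}$ $\AHD$ algebras $B$ with the ideal property, no two of them stably isomorphic, such that}
$$Inv^0(B)\cong Inv^0(A)\quad\text{and}\quad Cu(B\otimes E)\cong Cu(A\otimes E)\ \text{ for every $AH$ algebra }E.$$
\emph{They can be chosen unital, $\mathcal Z$-stable, $A\T$, or $AH$ with no dimension growth, whenever $A$ is.}

\medskip
There is no jump if $K_1$ is torsion, if projections separate the traces of every corner, or if there are only finitely many ideals. So (i) contains all the cases listed above. The algebras of [GJL1] have a jump with $p=1$ and $r=1$, so (ii) contains the counterexample of that paper. The criterion also identifies the ideal structures which admit a counterexample.

\hd{Theorem 1.3.} \emph{Let $X$ be the primitive ideal space of an $\AHD$ algebra with the ideal property. Then $Inv^0$ is complete for the $\AHD$ algebras with the ideal property and with primitive ideal space $X$ if and only if $X$ has no infinite strictly decreasing sequence of compact open sets. If there is such a sequence, the counterexamples can be chosen $A\T$.}

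\medskip
For Hausdorff $X$ the condition says that $X$ is discrete. If the ideals form a chain, it says that the chain is well ordered. Our last result shows that the failure of $Inv^0$ can be as large as possible in the sense of Borel reducibility.

\hd{Theorem 1.4.} \emph{There is a Borel assignment $Y\mapsto A_Y$, from nonempty compact metrizable spaces to unital $\mathcal Z$-stable $A\T$ algebras with the ideal property, such that $A_Y\cong A_{Y'}$ if and only if $Y$ and $Y'$ are homeomorphic. Up to isomorphism, $Inv^0(A_Y)$ does not depend on $Y$, and neither does $Cu(A_Y\otimes E)$ for any $AH$ algebra $E$.}

\medskip
By [Zi] and [EFPRTT], isomorphism of arbitrary separable $C^*$-algebras is therefore Borel reducible to isomorphism within this family.

In \S2 we fix notation. In \S3 we prove Theorem 1.2(i), using the classification theorem of [GJL2]. In \S4 we prove Theorem 1.2(ii). Two ideas used there come from [Ell3] and [GJL1]: a circle can be replaced by an interval when the spectrum has a gap, and a determinant can be changed by moving one eigenvalue. The statements on Cuntz semigroups rest on comparison results of Tikuisis [Ti]. Theorems 1.3 and 1.4 are proved in \S5 and \S6.

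\sect{\S2. The invariant and the ideals}

\hd{2.1.} Let $I_k=\{f\in C([0,1],M_k): f(0),f(1)\in\C1\}$. A \emph{block} is an algebra $M_l(I_k)$, or an algebra $PM_l(C(X))P$ where $X$ is a point, an interval, a circle or the two-dimensional Moore space $T_{II,k}$. An $\AHD$ algebra is a limit $A=\lim(A_n,\phi_{n,m})$ of finite direct sums of blocks.

An $AH$ algebra with no dimension growth and with the ideal property is also a limit of sums of homogeneous blocks alone, provided the two further spaces $S^2$ and $T_{III,k}$ are admitted [GJLP2]. We admit such systems as well, except in \S3. In all cases the base spaces are connected complexes of dimension at most $3$. A block which is not a circle block has finite $K_1$, and its base space has $H^1=0$. A nonzero projection in a block is full and its corner is again a block. The only state on $K_0$ of a block is the normalized rank.

We write $\ex(h)=e^{2\pi\sqrt{-1}h}$. The symbols $\Tr$ and $\det$ denote the pointwise unnormalized trace and the pointwise determinant, computed in $M_{lk}$ for $M_l(I_k)$. A projection \emph{over} an algebra is a projection in a matrix algebra over it. An element of $A_n$ and its images in $A_m$ and in $A$ are often denoted by the same letter.

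\hd{2.2.} Write $A_n=\bigoplus_vA^v$ and call the indices $v$ the \emph{vertices of level $n$}. Let $1_v$ be the unit of $A^v$, $X_v$ its base space, and $a^v$ the component of $a$ in $A^v$. A vertex $w$ of level $n+1$ is a \emph{child} of $v$ if the partial map $A^v\to A^w$ is nonzero.

Call a set $\Lambda$ of vertices \emph{saturated} if a vertex belongs to $\Lambda$ exactly when all its children do. Such a set defines an ideal $J$ with
$$J=\lim\bigoplus_{v\in\Lambda}A^v,\qquad A/J=\lim\bigoplus_{v\notin\Lambda}A^v.$$
Since nonzero projections in blocks are full, this is a bijection from the saturated sets onto the ideals generated by projections. We write $v\in J$ for $v\in\Lambda$.

Suppose that $A$ has the ideal property. Then $J_j\to J$ means pointwise convergence of the corresponding sets of vertices, so every sequence of ideals has a convergent subsequence. The two limits above show that $K_0(A)\to K_0(A/J)$ is onto, and likewise for corners. They also show that $K(J):=K_1(J)\otimes\Q$ embeds in $K_1(A)\otimes\Q$ as the kernel of the map to $K_1(A/J)\otimes\Q$, and that $J\mapsto K(J)$ preserves finite intersections and arbitrary sums.

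\hd{2.3.} Let $C_n$ be the set of vertices of level $n$ with $X_v=S^1$. For $v\in C_n$ identify $A^v$ with $M_{r_v}(C(S^1))$. Put $e_v=\mathrm{diag}(1,0,\dots,0)$, and let $z_v$ be the unitary $z\mapsto ze_v$ of $e_vA^ve_v$. For $m\ge n$ there are integers $k_{vw}$ such that, modulo torsion,
$$[z_v]=\sum_{w\in C_m}k_{vw}[z_w]\quad\text{in }K_1(A_m).$$
If $k_{vw}\ne0$, then $e_v$ has a nonzero component in $A^w$, and so $e_w\precsim e_v$.

\hd{2.4.} For a projection $q\in A_n$ and $l\ge n$, let $c_l(q)$ be its central support in $A_l$. These projections increase in $A^{**}$ to the central support $c(q)$. Put
$$\mathcal T=\bigcap_mW^*\big(1,\ 1_w: w\text{ has level at least }m\big)\subset A^{**}.$$
This von Neumann algebra commutes with every $A_m$, so it is central. It contains every $c(q)$.

\medskip
For $a\in A_n$ put
$$\osc(a)=\max_v\Big(\max_{y\in X_v}\|a^v(y)\|-\min_{y\in X_v}\|a^v(y)\|\Big).$$
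A homomorphism between sums of blocks does not increase $\osc$, because the set of source blocks contributing at a point of a target block does not depend on the point. The next lemma is a form of Pasnicu's characterization [Pa].

\hd{Lemma 2.5.} \emph{$A$ has the ideal property if and only if $\osc(\phi_{n,m}(a))\to0$ as $m\to\infty$, for all $n$ and all positive $a\in A_n$.}

\begin{proof}
Assume the ideal property, and fix $\lambda\ge0$ and $\ep>0$. Let $J$ be generated by $b=(a-\lambda)_+$. At some level $m$, the components of $a$ at the vertices outside $J$ have norm at most $\lambda+\ep$. Let $c$ be the sum of the units of the other blocks of $A_m$. For large $l$, the projection $c$ lies in the ideal of $A_l$ generated by $b$. On a block of $A_l$ where $c\ne0$ we then have $\|a(y)\|>\lambda$ everywhere. On the other blocks $\|a(y)\|\le\lambda+\ep$ everywhere. Using finitely many values of $\lambda$, we get $\osc\le2\ep$ eventually.

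Conversely, if $\osc(\phi_{n,m}(a))<\ep$, then $(a-\ep)_+$ lies in the sum of the blocks of $A_m$ in which $a$ is full. Hence the ideal generated by $a$ is generated by projections. Every ideal of $A$ is generated by elements of this kind.
\end{proof}

\hd{2.6.} We recall what is needed about $Inv$. For a projection $p$ in an $\AHD$ algebra $A$, put
$$V(p)=AffT(pAp)\big/\overline{\mathrm{span}_\R\,\rho K_0(pAp)},\qquad G(p)=U(pAp)/\widetilde{SU}(pAp),$$
with $\widetilde{SU}$ as in [GJL1, 2.28]. By [GJL1, 2.31--2.32] there is an exact sequence of abelian groups
$$0\to V(p)\to G(p)\to K_1(pAp)/\mathrm{tor}\to0.$$
It depends only on $[p]$, and it is natural for the maps $\imath$ induced by $p\precsim q$. The metric of $G(p)$ is translation invariant, it is a fixed function of the norm on $V(p)$, and distinct cosets of $V(p)$ are at distance $2$.

An isomorphism $Inv^0(A)\to Inv^0(B)$ is a pair $(\alpha,\xi)$. Here $\alpha$ is an isomorphism of scaled ordered total $K$-theory. The map $\xi$ is a family of unital order isomorphisms $AffT(pAp)\to AffT(\bar pB\bar p)$, where $[\bar p]=\alpha[p]$, commuting with the maps $\imath$. It induces isometries $V(p)\to V(\bar p)$ [GJL1, 2.11].

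An isomorphism $Inv(A)\to Inv(B)$ includes in addition isometric isomorphisms $G(p)\to G(\bar p)$ which commute with the maps $\imath$ and with the exact sequences. The main theorem of [GJL2] states that \emph{$\AHD$ algebras with the ideal property and with isomorphic $Inv$ are isomorphic.}

\sect{\S3. Algebras without a jump}

In this section $A$ is an $\AHD$ algebra with the ideal property. We delete the blocks whose image in $A$ is zero.

\hd{3.1.} Give $E_n=\bigoplus_{v\in C_n}V(e_v)$ the maximum norm. For $m\ge n$ define
$$T_{n,m}:E_m\to E_n,\qquad (T_{n,m}b)_v=\sum_{w\in C_m}k_{vw}\,\imath(b_w).$$
This is an inverse system of Banach spaces.

Fix $n$. The dual $E_n^*$ consists of the tuples $\mu=(\mu_v)$, where $\mu_v$ is a bounded self-adjoint trace on $e_vAe_v$ vanishing on $K_0(e_vAe_v)$. Its norm is $\sum\|\mu_v\|$. The annihilator of $T_{n,m}(E_m)$ is
$$N_m=\Big\{\mu\in E_n^*:\ \sum_vk_{vw}\,\mu_v|_{e_wAe_w}=0\ \text{ for all }w\in C_m\Big\},$$
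where the restrictions are taken through $e_w\precsim e_v$. The spaces $N_m$ are weak* closed and increase with $m$.

For $S\subset C_n$ and an ideal $J$, put $e_S=\sum_{v\in S}e_v$ and
$$H^S_m(J)=\Big\{a\in\R^S:\ \sum_va_vk_{vw}=0\ \text{ for all }w\in C_m\text{ with }w\notin J\Big\}.$$
By 2.2, these spaces increase to the space $H^S_\infty(J)$ of linear relations among the classes $[z_v]$, $v\in S$, in $K_1(A/J)\otimes\R$.

\hd{Lemma 3.2.} \emph{Let $\mu\ne0$ be an extreme point of the unit ball of some $N_l$. Put $S=\{v:\mu_v\ne0\}$ and $e=e_S$. There are an ambiguous state $s$ of $K_0(eAe)$ and bounded self-adjoint traces $\nu_v$ on $eAe$, $v\in S$, such that for every $m\ge n$,}
$$\mu\in N_m\iff(\nu_v(a))_{v\in S}\in H_m^S(J_s)\ \text{ for all self-adjoint }a\in eAe.$$

\begin{proof}
Let $f\in\mathcal T$ be a projection, and let $q$ be a projection over $e_vA_je_v$. Then $f$ is a weak* limit of linear combinations of projections in the unitization of $A$ which commute with $A_j$. Hence $\mu_v(fq)=0$. As $f$ is central, it follows that $f\mu$ and $(1-f)\mu$ belong to $N_l$. Their norms add up to $\|\mu\|$, so one of them is zero by extremality. Therefore the smallest projection $f_0\in\mathcal T$ with $f_0\mu=\mu$ is minimal in $\mathcal T$. This has two consequences.

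(a) \emph{If $q\in A_j$ is a projection and $f_0q\ne0$, then $c(q)\ge f_0$.} Indeed $c(q)\in\mathcal T$.

(b) \emph{Let $\sigma$ be a positive normal trace on $A^{**}$ supported on $f_0$, and let $r\in A_j$ be a projection with $\sigma(r)<\infty$. If $s':K_0(rAr)\to\R$ is additive and $0\le s'\le\sigma$ on the positive cone, then $s'$ is a multiple of $\sigma$.}

To see (b), put
$$h_i=\sum_u\frac{s'(r^u)}{\sigma(r^u)}\,1_u\qquad(i\ge j),$$
the sum being over the vertices of level $i$ with $\sigma(r^u)>0$. Then $0\le h_i\le1$. Since $K_0$ of a block has only one state, $s'(q)=\sigma(h_iq)$ for every projection $q$ over $rA_ir$. A weak* cluster point $h$ of $(h_i)$ lies in $\mathcal T$, so $hf_0$ is a multiple of $f_0$. This proves (b).

For $v\in S$, both Jordan parts $\mu_v^\pm$ are nonzero, because $\mu_v(e_v)=0$. Extend them to normal semifinite traces $\sigma_v^\pm$ on $A^{**}$ supported on $f_0$. Put $\sigma=\sum_{v\in S}(\sigma_v^++\sigma_v^-)$. We first show that $\sigma(e)<\infty$.

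By (a), the projections $\prod_{v\in S}c_j(e_v)$ increase to a projection above $f_0$. Choose $j$ such that $r=\prod_{v\in S}c_j(e_v)$ satisfies $f_0r\ne0$. Since $r$ lies in the ideal generated by each $e_v$, $v\in S$, we have $\sigma(r)<\infty$. By (b), $\sigma_v^\pm=\lambda_v^\pm\sigma$ on $K_0(rAr)$, and $\lambda_v^\pm>0$ by (a). Let $q$ be any projection over a finite stage. The projections $qc_i(r)$ are equivalent to projections over $rAr$, and they increase to $qc(r)$. By normality,
$$\sigma_v^\pm(q)=\lambda_v^\pm\,\sigma(q).$$
Taking $q=e_v$ gives $\sigma(e_v)<\infty$ and $\lambda_v^+=\lambda_v^-$. So $\sigma(e)<\infty$.

The state $s=\sigma/\sigma(e)$ of $K_0(eAe)$ is extremal by (b). It is induced by the normalizations of $\sigma_v^+$ and of $\sigma_v^-$, which are different. Hence $s$ is ambiguous. Put $\nu_v=(\sigma_v^+-\sigma_v^-)|_{eAe}$, an extension of $\mu_v$.

Consider $w\in C_m$ with $k_{vw}\ne0$ for some $v\in S$, so that $e_w\precsim e$. The other vertices impose no condition on either side of the asserted equivalence. By (a), $w\in J_s$ exactly when $f_0e_w=0$, and in this case the equation of $N_m$ at $w$ holds trivially. If $w\notin J_s$, then $c(e_w)\ge f_0$. The trace $\sum_vk_{vw}\nu_v$ is supported on $f_0$, so it vanishes on the corner of $e_w$ if and only if it vanishes on $eAe$. This gives the equivalence.
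\end{proof}

\hd{Proposition 3.3.} \emph{If $A$ has no jump, then for each $n$ the closure of $T_{n,m}(E_m)$ is eventually independent of $m$.}

\begin{proof}
We claim that there is an $m$ such that $H^S_m(J_s)=H^S_\infty(J_s)$ for every $S\subset C_n$ and every ambiguous state $s$ of $K_0(e_SAe_S)$.

If not, then for some $S$ there are integers $m_j\to\infty$ and ambiguous states $s_j$ with $H^S_{m_j}(J_{s_j})\ne H^S_\infty(J_{s_j})$. We may assume that $J_{s_j}\to J$. Choose $l$ with $H^S_l(J)=H^S_\infty(J)$. For large $j$,
$$H^S_\infty(J)=H^S_l(J_{s_j})\subset H^S_{m_j}(J_{s_j})\subsetneq H^S_\infty(J_{s_j}).$$
Take a maximal subfamily of $([z_v])_{v\in S}$ which is independent in $K_1(A/J)$. By dimension, it is dependent in $K_1(A/J_{s_j})$ for all large $j$. This is a jump, and the claim follows.

Let $l\ge m$. By the claim and Lemma 3.2, every extreme point of the unit ball of $N_l$ lies in $N_m$. So $N_l=N_m$ by the Krein--Milman theorem. The Hahn--Banach theorem finishes the proof.
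\end{proof}

The next lemma is the topological Mittag-Leffler argument; see [Pal].

\hd{Lemma 3.4.} \emph{If $A$ has no jump, then for any $c_n\in E_n$ there are $b_n\in E_n$ with $b_n-T_{n,n+1}b_{n+1}=c_n$ for all $n$.}

\begin{proof}
Let $L_m$ be the nonempty set of sequences which solve the equations with $n<m$. Choose increasing integers $m_k\ge k$ such that the closure of $T_{k,m}(E_m)$ is constant for $m\ge m_k$. If $b\in L_{m_k}$ and $b'\in L_{m_{k+1}}$, then $b_k-b_k'\in T_{k,m_k}(E_{m_k})$. We may add $T_{n,m_{k+1}}f$ to $b'_n$ for $n\le m_{k+1}$, for any $f\in E_{m_{k+1}}$. In this way $b_k'$ can be brought arbitrarily close to $b_k$, and hence we can arrange that $\|b_n'-b_n\|<2^{-k}$ for all $n\le k$. Repeating this step gives a coordinatewise Cauchy sequence, whose limit is a solution.
\end{proof}

\hd{3.5. Proof of Theorem 1.2(i).} Let $(\alpha,\xi):Inv^0(A)\to Inv^0(B)$ be an isomorphism. For each circle vertex $v$, let $\zeta_v\in G(e_v)$ be the class of $z_v$, and choose $y_v\in G(\bar e_v)$ lying over $\alpha[z_v]$. For $v\in C_n$ put
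$$c_v=\zeta_v-\sum_{w\in C_{n+1}}k_{vw}\,\imath\zeta_w\in V(e_v),\qquad d_v=y_v-\sum_{w\in C_{n+1}}k_{vw}\,\imath y_w\in V(\bar e_v).$$
Apply Lemma 3.4 to the elements $c_v-\xi^{-1}(d_v)$, and replace $y_v$ by $y_v+\xi(b_v)$. Then $d_v=\xi(c_v)$ for all $v$.

Let $p$ be a projection of a finite stage. For large $n$, a given element of $G(p)$ can be written as $f+\sum a_v\imath\zeta_v$, with $f\in V(p)$, $a_v\in\Z$, and $v$ running over the vertices of $C_n$ with $p^v\neq0$. Define
$$\chi\Big(f+\sum a_v\,\imath\zeta_v\Big)=\xi(f)+\sum a_v\,\imath y_v .$$
Since $d_v=\xi(c_v)$, the right side is unchanged when the expression is rewritten at level $n+1$. Two expressions for the same element have the same coefficients at some later level, and then also the same $f$. So $\chi:G(p)\to G(\bar p)$ is a well-defined homomorphism. By its formula it commutes with the maps $\imath$ and with the exact sequences of 2.6. It is therefore bijective and isometric. Thus $Inv(A)\cong Inv(B)$, and $A\cong B$ by [GJL2]. \qed

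\sect{\S4. The counterexamples}

Starting from an algebra with a jump, we construct algebras $B_t$, $0\le t\le1$, by changing determinants in the connecting maps. We then recover $t$ from $B_t$, up to countably many possibilities.

\hd{4.1.} For positive elements $a,b$ of a $C^*$-algebra, let $d(a,b)$ be the infimum of the $\ep>0$ such that
$$(a-\lambda-\ep)_+\precsim(b-\lambda)_+\quad\text{and}\quad(b-\lambda-\ep)_+\precsim(a-\lambda)_+\qquad\text{for all }\lambda\ge0,$$
where $\precsim$ is Cuntz subequivalence. This is the pseudometric of Ciuperca and Elliott [CE]. It is bounded by $\|a-b\|$, it is not increased by homomorphisms, and $d(\bigoplus a_i,\bigoplus b_i)\le\max d(a_i,b_i)$. For a tracial state $\tau$, the formula
$$\tau(a)=\int_0^\infty d_\tau((a-\lambda)_+)\,d\lambda\eqno(4.\mathrm A)$$
gives $|\tau(a)-\tau(b)|\le d(a,b)$.

Call a unitary $W$ in a block \emph{$N$-dense} if, in every irreducible representation, its spectrum meets each of the $N$ open arcs between consecutive $N$-th roots of unity. Call a unitary $W'$ an \emph{$N$-perturbation} of $W$ if there is a unitary $W''$ such that $W,W',W''$ are homotopic, $\|W'-W''\|\le2\pi/N$, and $W''-W$ has rank at most one in every irreducible representation.

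\hd{Lemma 4.2.} \emph{Let $W$ be an $N$-dense unitary in a block, and let $g$ be a continuous real function on the base space. There is an $N$-perturbation $W'$ of $W$ such that $\det W'$ is a constant multiple of $\ex(g)\det W$. If $g$ ranges over a compact set, the unitaries $W'$ can be chosen in a compact set.}

\begin{proof}
A homogeneous block contains a projection $q$ of rank one, since its base space has dimension at most $3$. Take $W'=W''=W\ex(gq)$.

In $M_l(I_k)$, density in an endpoint representation gives $l\ge N$. Write $g(y)=g(0)+g_1(y)+by$ with $0\le b<k$ and $g_1(1)\in k\Z$. Let $q\in M_{lk}$ be a projection of rank one. The unitary $\ex(g_1q)$ equals $1$ at both endpoints, and its class in $K_1(M_l(I_k))=\Z/k$ is $g_1(1)=0$. It is homotopic to $1$ because $I_k$ has stable rank one. Take $W''=W\ex(g_1q)$ and $W'(y)=\ex(by/kl)W''(y)$. The last assertion follows from these formulas.
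\end{proof}

For a unitary $W$ in a block $R$ and for $a\in C(S^1)\otimes C(Z)\otimes\K$, let $a(W)\in R\otimes C(Z)\otimes\K$ be given by functional calculus in the first factor.

\hd{Lemma 4.3.} \emph{Let $Z$ be a finite complex, let $F$ be a relatively compact set of positive elements of $C(S^1\times Z,\K)$, and let $\ep>0$. For all large $N$ the following holds in every block. If $W$ is $N$-dense and $W'$ is an $N$-perturbation of $W$, then $d(a(W),a(W'))\le\ep$ for all $a\in F$.}

\begin{proof}
We use the following case of [Ti, Lemma 4.2]. Let $R$ be a block, let $b,c\in C(Z,R\otimes\K)_+$, and let $Z_0\subset Z$ be closed. Suppose that $b|_{Z_0}=s^*s$, with $ss^*$ in the hereditary subalgebra generated by $c|_{Z_0}$. Suppose also that $\rank b(x)+\dim Z+1\le\rank c(x)$ in every irreducible representation of $R$, for all $x\notin Z_0$. Then $b\precsim c$.

By norm approximation we may assume that $W'=W''$ and that $F$ consists of one positive trigonometric polynomial $a(z,x)=\sum_{|j|\le M}z^ja_j(x)$ with coefficients in $M_r(C(Z))$. In every irreducible representation, $a(W)-a(W')$ has rank at most $L=rM(M+1)$. So the numbers of eigenvalues of $a(W)$ and of $a(W')$ above any given level differ by at most $L$.

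Choose $\delta>0$ such that $\|a(z,x)-a(z',x)\|<\ep/3$ whenever $z,z'$ lie in an arc of length $\delta$. Take $N$ so large that every such arc contains at least $L+\dim Z+1$ of the $N$ arcs of 4.1.

Fix $\lambda\ge0$. Let $Z_0$ be the closed set of those $x$ for which no $a(z,x)$ has an eigenvalue in $(\lambda+\ep/3,\lambda+2\ep/3)$. If $x\notin Z_0$, then $a(W)(x)$ has at least $L+\dim Z+1$ eigenvalues in $(\lambda,\lambda+\ep)$, in every irreducible representation. This gives the rank hypothesis for
$$b=(a(W')-\lambda-\ep)_+,\qquad c=(a(W)-\lambda)_+,$$
and also for the pair obtained by interchanging $W$ and $W'$.

On $S^1\times Z_0$ the spectral projection $P=\chi_{(\lambda+\ep/2,\infty)}(a)$ is continuous. The projections $P(W')$ and $P(W)$ are homotopic, so there is a partial isometry $s_0$ from the first to the second. Then $s=s_0b^{1/2}$ satisfies the hypothesis on $Z_0$. The other pair is treated in the same way. Both subequivalences in the definition of $d$ follow.
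\end{proof}

\hd{4.4.} For the rest of this section, $A$ has the ideal property and has a jump, given by $p,s_j,J,x_1,\dots,x_r$. Write $J_j=J_{s_j}$. If $A$ is unital, $A\T$, or $AH$ with no dimension growth, choose a system $(A_n,\phi_{n,m})$ of the same kind (see 2.1).

We may assume that $p\in A_1$. Choose the identifications in 2.3 so that every circle component of $p$, at every level, has the form $\mathrm{diag}(1,\dots,1,0,\dots,0)$. After dropping finitely many levels, $x_i$ is represented by a unitary $U_i\in pA_1p$. For a circle vertex $w$ of any level, let $\kappa_{iw}$ be the winding number of $\det U_i^w$. It is zero if $p^w=0$.

Choose nonzero $a^j\in\Z^r$ with $\sum_ia^j_ix_i=0$ in $K_1(A/J_j)$. The tracial states inducing $s_j$ form a closed face with more than one point. So there are distinct extremal tracial states $\tau_j,\tau_j'$ inducing $s_j$, and $\|\tau_j-\tau_j'\|=2$. Pass to a subsequence, permute the $x_i$, and change the signs of the $a^j$, so that
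$$a_1^j=\|a^j\|_\infty,\qquad\text{and the sequences }(a^j/a^j_1),\ (\tau_j),\ (\tau_j')\text{ converge.}$$

\hd{4.5. The construction.} We shall choose levels $1=n_1<n_2<\cdots$. Put
$$D_k=A_{n_k}\oplus\bigoplus_{w\in C_{n_k}}M_{r_w}(C[0,2]),\qquad \eta_k:A_{n_k}\to D_k,\quad\eta_k(a)=\big(a,\ (a^w\circ\ex)_w\big),$$
and $p_k=\eta_k(p)$. We shall also choose homomorphisms $\gamma_k,\psi_k^t:D_k\to D_{k+1}$ and elements $0\le g_k\le p_k$, starting with $g_1=0$. For each $k$, the family $(\psi_k^t)_{0\le t\le1}$ will be relatively compact in the point-norm topology. Compositions are written $\gamma_{l,k}$ and $\psi^t_{l,k}$, and the same letters denote tensor products of these maps with identity maps.

List the finite complexes as $Z_1,Z_2,\dots$. As soon as $D_l$ is defined, fix a dense sequence in $(D_l\otimes C(Z_i)\otimes\K)_+$ for each $i$. Suppose that $D_k$, $g_k$ and the earlier maps have been chosen. Take the first $k$ terms of the sequences with $l,i\le k$, and the elements $g_l$ with $l\le k$. Let $F_k$ be the set of their images under $\gamma_{l,k}$ and under all $\psi^t_{l,k}$. It is a finite union of relatively compact sets. Choose $N$ by Lemma 4.3, for $\ep=2^{-k}$ and for the circle components of the elements of $F_k$.

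\emph{Step 1: removing the maps with a spectral gap.} Let $f_1,\dots,f_N\in C(S^1)$ be positive functions of norm one supported in the $N$ arcs. By Lemma 2.5 there is $m>n_k$ such that the images in $A_m$ of all $f_i(z_w)$, $w\in C_{n_k}$, have $\osc<1$.

Consider a nonzero partial map $A^w\to A^u$ of $\phi_{n_k,m}$, with $w\in C_{n_k}$. Let $W$ be the image of $z_w$, a unitary in a corner of $A^u$. If the spectrum of $W$ is the whole circle, then each $f_i(W)$ has norm one and hence vanishes nowhere. So $W$ is $N$-dense. Otherwise $W=\ex(H)$ with $0\le H\le2$, and the partial map factors through $M_{r_w}(C[0,2])$.

Transfer the partial maps of the second kind to the added interval blocks. This gives a homomorphism $\theta:D_k\to A_m$ with $\theta\eta_k=\phi_{n_k,m}$. Every nonzero partial map of $\theta$ from a circle block $w$ sends $z_w$ to an $N$-dense unitary. This property persists when $\theta$ is followed by any homomorphism into a sum of blocks.

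\emph{Step 2: choosing $\gamma_k$ and $g_{k+1}$.} Let $\Gamma$ be the set of $w\in C_{n_k}$ with $p^w\ne0$ and $\theta(e_w)\notin J$. Here $e_w$ is taken in the circle block of $D_k$. If $k_{wu}\ne0$ for some $u\in C_m$ outside $J$, then that partial map was not transferred, so $\theta(e_w)\notin J$. Since the $x_i$ are independent in $K_1(A/J)$, the $r$ vectors $(\kappa_{iw})_{w\in\Gamma}$ are linearly independent. Choose real numbers $\lambda_w$, equal to zero outside $\Gamma$, with
$$\sum_w\kappa_{iw}\lambda_w=\delta_{i1}\qquad(1\le i\le r).\eqno(4.\mathrm B)$$

Choose $j=j(k)\ge k$ such that $\theta(e_w)\notin J_j$ for all $w\in\Gamma$. For $w\in\Gamma$, the projection $q=\theta(e_w)\le p$ then has $s_j(q)>0$. The trace $\tau_j(c(q)\,\cdot\,)$ induces a functional on $K_0(pAp)$ which is dominated by $s_j$ and agrees with $s_j$ at $q$. By extremality it equals $s_j$. Hence $s_j(pc_l(q))\to1$ as $l\to\infty$. We can therefore choose $l=n_{k+1}>m$ such that:
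\begin{enumerate}
\item[(a)] the central projection $c=\prod_{w\in\Gamma}c_l(\theta(e_w))$ of $A_l$ satisfies $s_j(pc)>1-2^{-k}$;
\item[(b)] there is $h\in A_l$ with $0\le h\le p$ and $(-1)^k(\tau_j-\tau_j')(h)>1-2^{-k}$;
\item[(c)] $\sum_ia_i^j[U_i]$ vanishes in $K_1(A^u)$ for every vertex $u\notin J_j$ of level $l$.
\end{enumerate}
Put
$$\gamma_k=\eta_{k+1}\,\phi_{m,l}\,\theta,\qquad g_{k+1}=\eta_{k+1}\big(ch+(1-c)\phi_{m,l}\theta(g_k)\big).$$
Then $\gamma_k\eta_k=\eta_{k+1}\phi_{n_k,n_{k+1}}$, and $\gamma_k$ factors through $A_{n_{k+1}}$. Thus $A=\lim(D_k,\gamma_k)$. By (a) and (b),
$$(-1)^k(\tau_{j(k)}-\tau'_{j(k)})(\gamma_{k+1,\infty}(g_{k+1}))\longrightarrow1.\eqno(4.\mathrm C)$$

\emph{Step 3: prescribing the determinants.} Put $y_k=g_{k+1}-\gamma_k(g_k)$. For $w\in C_{n_k}$ and a block $u$ of $D_{k+1}$, let $\gamma_k^{w,u}$ be the partial map. If it is nonzero, the determinant of $W=\gamma_k^{w,u}(z_w)$ has the form $z^{k_{wu}}\ex(g)$ with $g$ real and continuous. The factor $z^{k_{wu}}$ is to be omitted when $u$ is not a circle block. By Lemma 4.2, $W$ has an $N$-perturbation $W'$ with
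$$\det W'=\text{constant}\cdot z^{k_{wu}}\,\ex\big(t\lambda_w\Tr y_k^u\big).\eqno(4.\mathrm D)$$

Define $\psi_k^t$ by replacing each $W$ by $W'$. On the constant matrices of the circle blocks, and on all other blocks, $\psi_k^t$ agrees with $\gamma_k$. If $\gamma_k^{w,u}=0$, then $\lambda_wy_k^u=0$, because $y_k$ is supported under $\eta_{k+1}(c)$. So (4.D) holds for these pairs too, with the empty determinant equal to $1$.

The family $(\psi_k^t)_t$ is relatively compact by Lemma 4.2. Each $\psi_k^t$ is homotopic to $\gamma_k$, sends $p_k$ to $p_{k+1}$, and satisfies
$$d(\psi_k^t(a),\gamma_k(a))\le2^{-k}\qquad(a\in F_k).\eqno(4.\mathrm E)$$
This completes the induction. Put $B_t=\lim(D_k,\psi_k^t)$, and write $p$ also for the image of $p_k$ in $B_t$.

\hd{Proposition 4.6.} \emph{The algebra $B=B_t$ has the ideal property, $Inv^0(B)\cong Inv^0(A)$, and $Cu(B\otimes E)\cong Cu(A\otimes E)$ for every $AH$ algebra $E$. If $A$ is $\mathcal Z$-stable, so is $B$. If $\tau\in T(pAp)$ corresponds to $\sigma\in T(pBp)$ under the isomorphism of invariants, then}
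$$|\sigma(\psi^t_{k,\infty}(g_k))-\tau(\gamma_{k,\infty}(g_k))|\le2^{1-k}.\eqno(4.\mathrm F)$$

\begin{proof}
We omit $t$. Let
$$\mathcal D=\prod_k(D_k\otimes E\otimes\K)\Big/\bigoplus_k(D_k\otimes E\otimes\K).$$
Embed $A\otimes E\otimes\K$ in $\mathcal D$ by $\gamma_{l,\infty}(a)\mapsto(\gamma_{l,k}(a))_k$, and embed $B\otimes E\otimes\K$ in the same way using $\psi$. Both embeddings induce order embeddings of Cuntz semigroups. Indeed, suppose that $a,b$ come from $A\otimes E\otimes\K$ and that $\|x^*bx-a\|<\ep$ with $x=(x_k)\in\mathcal D$. Then the same inequality holds with $\gamma_{k,\infty}(x_k)$ in place of $x$, for large $k$. We shall show that the two order embeddings have the same range.

First, let $a=(a_k)$ and $b=(b_k)$ be positive in $\mathcal D$, with $d(a_k,b_k)\le\delta$ for large $k$. Then $d(a,b)\le\delta$. To see this, fix $\lambda\ge0$ and $\ep>0$. There is a bounded sequence of the form $x_k=(b_k-\lambda-\ep)_+^{1/2}x_k'$ such that $\|x_k^*x_k-(a_k-\lambda-\delta-2\ep)_+\|\to0$. Let $f$ be a continuous function which is $0$ up to $\lambda$ and $1$ from $\lambda+\ep$ on. Then $f(b)x=x$, and hence $(a-\lambda-\delta-2\ep)_+\precsim(b-\lambda)_+$. The roles of $a$ and $b$ are symmetric.

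Now let $E=C(Z_i)$, and let $a$ be a term of one of the dense sequences fixed for $D_l$. Summing (4.E), we obtain in $\mathcal D$, for large $k$,
$$d\big(\gamma_{l,\infty}(a),\ \psi_{k,\infty}\gamma_{l,k}(a)\big)\le2^{1-k},\qquad d\big(\psi_{l,\infty}(a),\ \gamma_{k,\infty}\psi_{l,k}(a)\big)\le2^{1-k}.$$
So the positive cones of the two subalgebras of $\mathcal D$ have the same $d$-closure. This conclusion extends to every $AH$ algebra $E$. Indeed, finite subsets of $E\otimes\K$ can be approximated by homomorphic images of the algebras $C(Z_i)\otimes\K$, and the two embeddings are natural in the factor $E\otimes\K$.

If $d(a,b_n)<3^{-n}$, then
$$[(a-3^{1-n})_+]\le[(b_n-2\cdot3^{-n})_+]\le[(a-3^{-n})_+].$$
So the middle terms increase to $[a]$. Cuntz semigroups have suprema of increasing sequences, and induced maps preserve them [CEI]. Hence the two ranges coincide, and $Cu(A\otimes E)\cong Cu(B\otimes E)$.

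Take $E=\C$. For a projection $q$ over $D_l$, the projections $\gamma_{l,k}(q)$ and $\psi_{l,k}(q)$ are homotopic. So the isomorphism sends $[\gamma_{l,\infty}(q)]$ to $[\psi_{l,\infty}(q)]$. The ideals of a $C^*$-algebra correspond to those of its Cuntz semigroup, and therefore $B$ has the ideal property.

Since $\gamma_k$ and $\psi_k$ are homotopic, the identity maps of the $D_k$ induce an isomorphism $\alpha$ of scaled ordered total $K$-theory. It agrees on projections with the isomorphism of Cuntz semigroups. The algebras are nuclear, so by [ERS, Theorem 4.4] the space $T(qAq)$ is affinely homeomorphic to the space of functionals on $Cu(qAq)$ with value $1$ at $[q]$. The same holds for $B$. Moreover $Cu(qAq)$ is the ideal of $Cu(A)$ generated by $[q]$. We obtain affine homeomorphisms between the trace spaces of corresponding corners, compatible with restriction to smaller corners. Together with $\alpha$, they give $Inv^0(A)\cong Inv^0(B)$.

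Since $\gamma_{k,l}(g_k)\in F_l$ for all $l\ge k$, we have $d(\gamma_{k,\infty}(g_k),\psi_{k,\infty}(g_k))\le2^{1-k}$ in $\mathcal D$. Now (4.F) follows from (4.A).

Finally, a $\mathcal Z$-stable algebra has no nonzero elementary ideal in any quotient, and this property can be read from the Cuntz semigroup. By [RT], a separable algebra with this property, with the ideal property and with finite decomposition rank is $\mathcal Z$-stable. This applies to $B$ when $A$ is $\mathcal Z$-stable.
\end{proof}

Only interval blocks were added in 4.5, and the maps $\psi_k^t$ are unital if the original maps are. So $B_t$ is unital, $A\T$, or $AH$ with no dimension growth whenever $A$ is. In every case it is an $\AHD$ algebra.

\hd{4.7. A numerical invariant.} Let $P$ be a unital $\AHD$ algebra with the ideal property, and let $x=(x_1,\dots,x_r)\in K_1(P)^r$. Call $(a,\sigma,\sigma')$ \emph{admissible} if $0\ne a\in\Z^r$, the tracial states $\sigma,\sigma'$ induce the same state $s$ of $K_0(P)$, and $\sum a_ix_i=0$ in $K_1(P/J_s)$.

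For such a triple, $\mu=\sigma-\sigma'$ is a trace on $P/J_s$. It vanishes on $K_0(P/J_s)$ by 2.2. So the de la Harpe--Skandalis determinant [dHS]
$$\Delta_\mu\big(\ex(h_1)\cdots\ex(h_n)\big)=\mu(h_1)+\dots+\mu(h_n)$$
is a well-defined real-valued homomorphism on the unitaries over $P/J_s$ with trivial $K_1$-class. For unitaries $U=(U_1,\dots,U_r)$ over $P$ representing $x$, write $U^a=U_1^{a_1}\cdots U_r^{a_r}$. Define
$$\omega(P,x)=\inf_U\ \sup_{(a,\sigma,\sigma')\text{ admissible}}\frac{|\Delta_{\sigma-\sigma'}(U^a)|}{\|a\|_\infty}\in[0,\infty],$$
an empty supremum being $0$. If $U'$ is another choice of representatives, there are self-adjoint $b_1,\dots,b_r\in P$ such that, for every admissible triple,
$$\Delta_\mu(U'^a)=\Delta_\mu(U^a)+\sum_ia_i\,\mu(b_i).\eqno(4.\mathrm G)$$
This follows by writing $U_i^*U_i'$ as a product of exponentials in a matrix algebra.

\hd{Proposition 4.8.} \emph{Let $x\in K_1(pB_tp)^r$ be represented by the images of $\eta_1(U_1),\dots,\eta_1(U_r)$. Then $\omega(pB_tp,x)=t$.}

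\begin{proof}
In this proof, elements of $D_k$ are mapped forward by $\psi=\psi^t$, and $U_i$ stands for $\eta_1(U_i)$.

For unitaries of $p_kD_kp_k$, write $W\equiv W'$ if $\det(W^*W')$ is constant on each block. The connecting maps preserve this relation. Indeed, a unitary with blockwise constant determinant has a torsion $K_1$-class. So some power of it is stably a product of exponentials $\ex(h_n)$ with $\Tr\sum h_n$ blockwise constant. The latter property is preserved by homomorphisms.

Put $G_1=0$ and $G_{k+1}=\psi_k(G_k)+y_k$. Regard $z_w$ as a unitary of $p_kD_kp_k$ by adding $p_k-e_w$. By induction, (4.B) and (4.D) give
$$\psi_{1,k}(U_i)\equiv\ex(t\delta_{i1}G_k)\prod_{w\in C_{n_k},\ p^w\ne0}z_w^{\kappa_{iw}}.\eqno(4.\mathrm H)$$
In $B_t$ we have
$$(G_{k+1}-g_{k+1})-(G_k-g_k)=\psi_k(g_k)-\gamma_k(g_k).$$
By (4.E), the right side has norm at most $2^{-k}$ in $AffT(pB_tp)$. Hence $G_k-g_k$ converges in that space. Let the self-adjoint element $b\in pB_tp$ represent the limit, and put
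$$\tilde U=(U_1\ex(-tb),\,U_2,\dots,U_r).$$

Let $(a,\sigma,\sigma')$ be admissible, with $s$ and $\mu$ as in 4.7. Suppose that $\psi_{1,k}(U^a)$ has trivial $K_1$-class in every block of $p_kD_kp_k$ outside $J_s$. This holds for all large $k$. On these blocks, write it stably as a product of exponentials $\ex(h_n)$. By (4.H), the function $\Tr(\sum h_n-ta_1G_k)$ is constant on each of them. Since $\mu$ vanishes on their units, we obtain
$$\Delta_\mu(\tilde U^a)=ta_1\,\mu(G_k-b)=ta_1\big(\mu(g_k)+o(1)\big),\eqno(4.\mathrm I)$$
where $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $\sigma$ and $\sigma'$. As $0\le g_k\le p$, we have $|\mu(g_k)|\le1$. Thus $\omega\le t$.

For the reverse inequality, let $\sigma_j,\sigma_j'\in T(pB_tp)$ correspond to $\tau_j,\tau_j'$, and put $\mu_j=\sigma_j-\sigma_j'$. Let $j=j(k)$. If a block of $A_{n_{k+1}}$ belongs to $J_j$, then so does the same block of $D_{k+1}$. The added interval blocks have no $K_1$. Hence 4.5(c) shows that $(a^j,\sigma_j,\sigma_j')$ is admissible and that (4.I) applies at stage $k+1$. By (4.C) and (4.F),
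$$\frac{\Delta_{\mu_j}(\tilde U^{a^j})}{\|a^j\|_\infty}=(-1)^kt+o(1)\qquad(j=j(k),\ k\to\infty).$$
By (4.G), any other choice of representatives adds $\sum_i(a^j_i/a^j_1)\mu_j(b_i)$ to this quotient. By 4.4 the added term converges, say to $L$. So the supremum in 4.7 is at least $\max(|L+t|,|L-t|)\ge t$.
\end{proof}

\hd{4.9. Proof of Theorem 1.2(ii).} Consider all the numbers $\omega(q(B_t\otimes\K)q,x)$, where $q$ is a nonzero projection and $x$ is a finite tuple of $K_1$-classes of the corner. By separability they form a countable set. This set depends only on the stable isomorphism class of $B_t$, and it contains $t$ by Proposition 4.8. So each stable isomorphism class contains $B_t$ for only countably many $t$, and $2^{\aleph_0}$ classes occur. The other assertions were proved in 4.6. \qed

\sect{\S5. The primitive ideal space}

Call an ideal \emph{compact} if it corresponds to a compact open subset of the primitive ideal space. By 2.2, these are the ideals generated by one projection. Theorem 1.3 follows from Theorem 1.2 and the next two propositions.

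\hd{Proposition 5.1.} \emph{Let $A$ be an $\AHD$ algebra with the ideal property whose compact ideals satisfy the descending chain condition. Then $A$ has no jump.}

\begin{proof}
For each compact ideal $I$, choose a set $\mathcal B_I\subset K(I)$ which gives a basis of $K(I)/\sum K(I')$, the sum being over the compact ideals $I'\subsetneq I$. By well-founded induction, the sets $\mathcal B_I$ with $I\subset J$ span $K(J)$ for every compact $J$. The same then holds for every ideal $J$.

The union of the $\mathcal B_I$ is linearly independent. To see this, take a relation involving $I_0,\dots,I_n$, with $I_0$ maximal among them. By 2.2, the part of the relation coming from $\mathcal B_{I_0}$ lies in $\sum_{i\ge1}K(I_0\cap I_i)$. Each $I_0\cap I_i$ is a sum of compact ideals properly contained in $I_0$. So this part has zero coefficients, and independence follows by induction.

Given $x_1,\dots,x_r$, their images in $K(A)$ lie in the span of finitely many $\mathcal B_I$. Their linear relations modulo $K(J)$ depend only on which of these finitely many ideals $I$ are contained in $J$. Along a convergent sequence of ideals, the relations are therefore eventually those of the limit.
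\end{proof}

\hd{Proposition 5.2.} \emph{Suppose that an $\AHD$ algebra with the ideal property has compact ideals $L_1\supsetneq L_2\supsetneq\cdots$. Then some $A\T$ algebra with the ideal property and with the same primitive ideal space has a jump.}

\begin{proof}
Choose prime ideals $P_k$ with $L_{k+1}\subset P_k$ and $L_k\not\subset P_k$. They are distinct. From now on let $k$ run through an infinite set of positive integers along which $P_k$ converges, say to $I$. The ideal $I$ contains no $L_k$. By compactness of the $L_k$, there is an ideal $P_0\supset I$ which is maximal among those containing no $L_k$. It is prime, and it differs from the other $P_k$.

We use the description of prime ideals by paths, as in [Br]. Two vertices outside a prime ideal $P$ have a common descendant outside $P$. So there is an infinite path whose ancestors are exactly the vertices outside $P$. Paths for distinct primes meet only finitely often. After deleting initial segments, we obtain pairwise disjoint paths $\pi_0$ and $\pi_k$ for $P_0$ and the $P_k$.

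We now build a new system with the same vertices and the same children. The base space is a circle on $\pi_0$, the interval $[0,1]$ on the other paths, and a point elsewhere. For a vertex $v$ of level $n$ and a child $w$, the partial map is the direct sum of:
\begin{itemize}
\item the evaluations at a finite $1/n$-dense subset of $X_v$;
\item one copy of the identity map, if $v,w$ are consecutive on $\pi_0$;
\item $4^nR_w$ copies of the identity map, if $v,w$ are consecutive on $\pi_k$ with $k\ge1$.
\end{itemize}
Here $R_w$ is the total size of all the point evaluations entering $w$. Matrix sizes are chosen recursively to fit these maps, with size $1$ at vertices without a parent.

Let $A$ be the limit. It is an $A\T$ algebra, since an interval algebra is a retract of a circle algebra. The nonconstant summands of the image of an element are always accompanied by its values on increasingly dense sets. So $A$ has the ideal property by Lemma 2.5. By 2.2 it has the given ideal lattice, and we keep the names of the ideals.

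Let $p$ be a projection of a finite stage which generates $L_1$. Fix $k\ge1$ and let $v_n$ be the vertex of $\pi_k$ of level $n$. Since $L_1\not\subset P_k$, we have $p^{v_n}\ne0$ for large $n$. The copies of the identity account for at least the fraction $1-4^{-n}$ of the rank of $p^{v_{n+1}}$. Hence
$$\tau_y(a)=\lim_n\frac{\Tr a^{v_n}(y)}{\rank p^{v_n}}\qquad(a\in pA_mp,\ y\in[0,1])$$
defines tracial states of $pAp$. They all induce the same state $s_k$. Evaluating at the function $y\mapsto yp^{v_n}$, with $n$ large, shows that $\tau_0\ne\tau_1$.

We have $s_k(p^{v_n})\to1$. Any state $s$ with this property satisfies $s(q)=\lim\rank q^{v_n}/\rank p^{v_n}$, so it equals $s_k$. The property passes to the terms of a convex decomposition. So $s_k$ is extremal, and hence ambiguous. Also $s_k(q)>0$ exactly when some $q^{v_n}$ is nonzero. Therefore
$$J_{s_k}=P_k\cap L_1\longrightarrow J:=I\cap L_1.$$

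The ideals $L_1$ and $J_{s_k}\supset L_{k+1}$ are not contained in $P_0$, so each contains a tail of $\pi_0$. The ideal $J\subset P_0$ contains no vertex of $\pi_0$. Consequently $K_1(pAp)=\Z$ maps isomorphically onto $K_1(A/J)$, while $K_1(A/J_{s_k})=0$. This is a jump.
\end{proof}

\sect{\S6. Counterexamples of maximal complexity}

\hd{6.1.} We use two results of [NT] on simple unital infinite-dimensional $A\T$ algebras. First, every morphism of Elliott invariants is induced by a unital homomorphism. Second, two unital homomorphisms are approximately unitarily equivalent if they agree on $K_0$, on traces and on $U/\overline{DU}$, where $DU$ is the commutator subgroup of the unitary group.

Let $\Omega=[0,1]\times[0,1]^\N$ be the Hilbert cube. By [Th] there is a simple unital $AI$ algebra $D$ with $(K_0(D),[1])=(\Q,1)$ whose trace simplex is the simplex of probability measures on $\Omega$. Let $\tau_y$, $y\in\Omega$, be its extremal traces, and put $\hat h(y)=\tau_y(h)$ for $h\in D_{sa}$. By [Ell2], $D$ absorbs the universal UHF algebra $\mathcal Q$, and every homeomorphism of $\Omega$ is induced by an automorphism of $D$.

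Let $C=C(\{0,1\}^\N)\rtimes\Z$ be the Bunce--Deddens algebra of the dyadic odometer. It has a unique trace, and its canonical unitary $u$ generates $K_1(C)=\Z$. Fix a unital embedding $C\subset\mathcal Q$, and put
$$R=D\otimes C,\qquad D'=D\otimes\mathcal Q,\qquad V=C(\Omega,\R)/\R1.$$
The algebras $R$, $D'$ and $D\otimes D$ are simple and unital, with $K_0=\Q$. They are $AH$ algebras with no dimension growth and with torsion-free $K$-theory, and hence $A\T$ algebras [GJLP1]. The exact sequence [GJL1, 2.25] gives
$$U(D')/\overline{DU(D')}=V,\qquad U(R)/\overline{DU(R)}=V\oplus\Q[u].$$

Choose a unital homomorphism $\eta:D\otimes D\to D$ with $\tau_y\eta=\tau_y\otimes\tau_y$ for all $y\in\Omega$. For $h\in D_{sa}$, define $\theta_h:R\to D'$ by
$$\theta_h(a\otimes f)=\eta(a\otimes1)\otimes f,\qquad\theta_h(1\otimes u)=\eta(1\otimes\ex(h))\otimes u,$$
for $a\in D$ and $f\in C(\{0,1\}^\N)$. For each $r\in R$, the map $h\mapsto\theta_h(r)$ is uniformly continuous. In particular all the $\theta_h$ are homotopic. They all induce the identity on $AffT=C(\Omega,\R)$, and $\theta_h$ sends $[u]$ to the class $[h]\in V$ of $\hat h$.

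For a sequence $\mathbf h=(h_n)$ in $D_{sa}$, put
$$A(\mathbf h)=\{((d_n),r)\in\ell^\infty(\N,D')\oplus R:\ \|d_n-\theta_{h_n}(r)\|\to0\}.$$
This is the limit of the algebras $(D')^{n-1}\oplus R$ under the maps $(d,r)\mapsto(d,\theta_{h_n}(r),r)$. So it is a unital $A\T$ algebra with the ideal property. It absorbs $\mathcal Q$ by [TW], and hence it is $\mathcal Z$-stable.

\hd{Proposition 6.2.} \emph{Up to isomorphism, $Inv^0(A(\mathbf h))$ does not depend on $\mathbf h$, and neither does $Cu(A(\mathbf h)\otimes E)$ for any $AH$ algebra $E$.}

\begin{proof}
The maps on total $K$-theory do not depend on $\mathbf h$, by homotopy. Every projection of $R$ is equivalent to one in $D\otimes1$, where all $\theta_h$ agree. The maps induced on $AffT$ of the corresponding corners also agree. This gives the first assertion.

For the second, by continuity of $Cu$ it suffices to show that $Cu(\theta_h\otimes\mathrm{id}_E)=Cu(\theta_0\otimes\mathrm{id}_E)$. By stability and continuity in $E$, we may assume that $E=C(Z)$ with $Z$ compact metric. By [Ti, Theorem 4.1], two positive elements of $C(Z,D'\otimes\K)$ are Cuntz equivalent provided that two conditions hold. They must be pointwise equivalent. And their support projections must be equivalent over every compact set on which the pointwise class is that of a fixed projection.

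Let $a\in C(Z,R\otimes\K)_+$. If $a(x)$ is equivalent to a projection, then $\theta_h(a(x))\sim\theta_0(a(x))$ by homotopy. Otherwise $0$ is a limit point of the spectra of both images. They have the same value under every $d_\tau$, so they are equivalent by strict comparison in $D'$. This is the first condition.

Over a compact set as in the second condition, $\theta_h(a)$ has a spectral gap above $0$ [Ti, Propositions 2.7 and 3.3]. Since $\theta_h$ is injective, so does $a$. The two support projections are then the images of one projection under homotopic maps, and so they are equivalent.
\end{proof}

\hd{6.3.} Let $Y$ range over the nonempty closed subsets of the face $\{0\}\times[0,1]^\N$ of $\Omega$. Every nonempty compact metrizable space occurs in this way. A homeomorphism between two such subsets extends to a homeomorphism of $\Omega$ [An]. Put
$$V_Y=\{f\in C(\Omega,\R): f\text{ is constant on }Y\}/\R1,$$
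a closed subspace of $V$.

Take a countable dense subset of $C(\Omega,\R)$ which is closed under $f\mapsto(f-\ep)_+-(-f-\ep)_+$ for rational $\ep>0$. Its members vanishing on $Y$ have dense image in $V_Y$. Lift this set to $D_{sa}$ and list the lifts as $(h_n)$, with each one occurring infinitely often. Put $h_n^Y=h_n$ if $\hat h_n|_Y=0$, and $h_n^Y=0$ otherwise. Then all $[h_n^Y]$ lie in $V_Y$, and every point of $V_Y$ is a cluster point of this sequence. Define
$$A_Y=A\big((h_n^Y)_n\big).$$

The condition $\hat h_n|_Y=0$ is closed in $Y$. The algebra $A_Y$ is isomorphic to the subalgebra of $\ell^\infty(\N,D')$ generated by $c_0(\N,D')$ and the sequences $(\theta_{h_n^Y}(r))_n$, with $r$ in a countable dense subset of $R$. Represented diagonally on a fixed separable Hilbert space, these generators are Borel functions of $Y$ for the strong operator topology. So $Y\mapsto A_Y$ is Borel.

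\hd{6.4. Proof of Theorem 1.4.} It remains to decide when $A_Y\cong A_{Y'}$. Write $\theta_n$ and $\theta_n'$ for the maps associated with $h_n^Y$ and $h_n^{Y'}$. The minimal ideals of either algebra are the copies of $D'$, and the quotient by their closed sum is $R$. Hence an isomorphism amounts to a permutation $\pi$ of $\N$, automorphisms $\beta_n$ of $D'$, and an automorphism $\beta$ of $R$, such that
$$\|\beta_n\theta_n(r)-\theta'_{\pi(n)}\beta(r)\|\to0\qquad(r\in R).\eqno(6.\mathrm A)$$

Suppose that such data exist. On $C(\Omega,\R)$ we have $\beta_*f=f\circ g$ for a homeomorphism $g$ of $\Omega$. By (6.A), the isometries $(\beta_n)_*$ converge pointwise to $\beta_*$. Write $[\beta(u)]=b+c[u]$ with $b\in V$ and $c\in\Q$. Applying (6.A) to $u$ gives
$$(\beta_n)_*[h_n^Y]-b-c\,[h^{Y'}_{\pi(n)}]\longrightarrow0\quad\text{in }V.$$
Passing to cluster points, we get $\beta_*V_Y\subset b+V_{Y'}$. Since $0\in V_Y$, it follows that $b\in V_{Y'}$. So $\beta_*V_Y\subset V_{Y'}$, and equality holds by symmetry. Thus a continuous function is constant on $Y$ if and only if it is constant on $g(Y')$. Either these two sets are equal or both are single points. In both cases $Y$ and $Y'$ are homeomorphic.

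Conversely, suppose that $Y$ and $Y'$ are homeomorphic. By 6.1 and 6.3 there is an automorphism $\beta_0$ of $D$ with $(\beta_0)_*V_Y=V_{Y'}$. The sequences $([\beta_0(h_n^Y)])$ and $([h_n^{Y'}])$ both lie in $V_{Y'}$ and cluster at each of its points. A back-and-forth argument gives a permutation $\pi$ such that
$$\big\|[\beta_0(h_n^Y)]-[h^{Y'}_{\pi(n)}]\big\|\to0.$$
The map $D_{sa}\to V$ is open. So there are $k_n\in D_{sa}$ with $[k_n]=[\beta_0(h_n^Y)]$ and $\|k_n-h^{Y'}_{\pi(n)}\|\to0$.

Put $\beta=\beta_0\otimes\mathrm{id}_C$. By 6.1, the homomorphisms $(\beta_0\otimes\mathrm{id}_{\mathcal Q})\theta_n\beta^{-1}$ and $\theta_{k_n}$ are approximately unitarily equivalent. Also $\theta_{k_n}-\theta'_{\pi(n)}\to0$ pointwise. Since $R$ is separable, there are unitaries $w_n\in D'$ such that the automorphisms $\beta_n=\mathrm{Ad}\,w_n\circ(\beta_0\otimes\mathrm{id}_{\mathcal Q})$ satisfy (6.A). Hence $A_Y\cong A_{Y'}$. \qed

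\sect{References}
\begin{small}
\begin{description}
\item[{[An]}] R. D. Anderson, On topological infinite deficiency, Michigan Math. J. 14 (1967).
\item[{[Br]}] O. Bratteli, Inductive limits of finite dimensional $C^*$-algebras, Trans. Amer. Math. Soc. 171 (1972).
\item[{[Ca]}] L. Cantier, On the Nielsen--Thomsen sequence, arXiv:2412.11975.
\item[{[CE]}] A. Ciuperca and G. A. Elliott, A remark on invariants for $C^*$-algebras of stable rank one, Int. Math. Res. Not. (2008); arXiv:0707.2220.
\item[{[CEI]}] K. Coward, G. A. Elliott and C. Ivanescu, The Cuntz semigroup as an invariant for $C^*$-algebras, J. Reine Angew. Math. 623 (2008).
\item[{[DG]}] M. Dadarlat and G. Gong, A classification result for approximately homogeneous $C^*$-algebras of real rank zero, Geom. Funct. Anal. 7 (1997).
\item[{[dHS]}] P. de la Harpe and G. Skandalis, D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach, Ann. Inst. Fourier 34 (1984).
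\item[{[Ell1]}] G. A. Elliott, On the classification of $C^*$-algebras of real rank zero, J. Reine Angew. Math. 443 (1993).
\item[{[Ell2]}] G. A. Elliott, A classification of certain simple $C^*$-algebras, in Quantum and Non-Commutative Analysis, Kluwer, 1993.
\item[{[Ell3]}] G. A. Elliott, A classification of certain simple $C^*$-algebras II, J. Ramanujan Math. Soc. 12 (1997).
\item[{[EFPRTT]}] G. A. Elliott, I. Farah, V. Paulsen, C. Rosendal, A. Toms and A. T\"ornquist, The isomorphism relation for separable $C^*$-algebras, Math. Res. Lett. 20 (2013).
\item[{[EGL]}] G. A. Elliott, G. Gong and L. Li, On the classification of simple inductive limit $C^*$-algebras II, Invent. Math. 168 (2007).
\item[{[ERS]}] G. A. Elliott, L. Robert and L. Santiago, The cone of lower semicontinuous traces on a $C^*$-algebra, Amer. J. Math. 133 (2011).
\item[{[GJL1]}] G. Gong, C. Jiang and L. Li, Hausdorffified algebraic $K_1$-groups and invariants for $C^*$-algebras with the ideal property, Ann. K-Theory 5 (2020). Numbering as in arXiv:1905.12453.
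\item[{[GJL2]}] G. Gong, C. Jiang and L. Li, A classification of inductive limit $C^*$-algebras with ideal property, Trans. London Math. Soc. 9 (2022); arXiv:1607.07581.
\item[{[GJLP1]}] G. Gong, C. Jiang, L. Li and C. Pasnicu, $A\T$ structure of $AH$ algebras with the ideal property and torsion free $K$-theory, J. Funct. Anal. 258 (2010).
\item[{[GJLP2]}] G. Gong, C. Jiang, L. Li and C. Pasnicu, A reduction theorem for $AH$ algebras with the ideal property, Int. Math. Res. Not. (2018); arXiv:1607.07575.
\item[{[Ji-Jiang]}] K. Ji and C. Jiang, A complete classification of $AI$ algebras with the ideal property, Canad. J. Math. 63 (2011).
\item[{[Jiang]}] C. Jiang, Reduction to dimension two of the local spectrum for an $AH$ algebra with the ideal property, Canad. Math. Bull. 60 (2017).
\item[{[NT]}] K. E. Nielsen and K. Thomsen, Limits of circle algebras, Expo. Math. 14 (1996).
\item[{[Pal]}] V. P. Palamodov, The projective limit functor in the category of topological linear spaces, Mat. Sb. 75 (1968).
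\item[{[Pa]}] C. Pasnicu, Shape equivalence, nonstable $K$-theory and $AH$ algebras, Pacific J. Math. 192 (2000).
\item[{[RT]}] L. Robert and A. Tikuisis, Nuclear dimension and $\mathcal Z$-stability of non-simple $C^*$-algebras, Trans. Amer. Math. Soc. 369 (2017); arXiv:1308.2941.
\item[{[Stev]}] K. Stevens, The classification of certain non-simple approximate interval algebras, Fields Inst. Commun. 20 (1998).
\item[{[Th]}] K. Thomsen, Inductive limits of interval algebras: the tracial state space, Amer. J. Math. 116 (1994).
\item[{[Ti]}] A. Tikuisis, The Cuntz semigroup of continuous functions into certain simple $C^*$-algebras, Internat. J. Math. 22 (2011). Numbering as in arXiv:1007.2927.
\item[{[TW]}] A. Toms and W. Winter, Strongly self-absorbing $C^*$-algebras, Trans. Amer. Math. Soc. 359 (2007).
\item[{[Zi]}] J. Zielinski, The complexity of the homeomorphism relation between compact metric spaces, Adv. Math. 291 (2016).
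\end{description}
\end{small}

\end{document}
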